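\documentclass{amsart}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\def\bs{\backslash}
\def\wt{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\title{Modifications of Oka manifolds with small centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q56, 32E30; secondary 14M22, 32H02}
\keywords{Oka manifolds, convex approximation, blow-ups, rational curves, sprays}

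\begin{abstract}
We prove that deleting or blowing up points preserves the Oka property of
every complex manifold of dimension at least two which is covered by rational
curves, or is projective and covered by elliptic curves. For a projective
manifold one can allow any center of codimension at least two whose dimension
is smaller than that of the maximal rationally connected fibers. We also show
that the Oka property can be tested on sources whose dimension is that of the
rational quotient.
\end{abstract}

\maketitle

\section{Introduction}

A connected complex manifold $Y$ is an {\em Oka manifold} if it satisfies the
following condition for every $m\ge 1$.

\smallskip
\textbf{Convex approximation property in dimension $m$ (CAP$_m$)}:
{\em For each compact convex set $K\subset\C^m$, the entire maps $\C^m\to Y$
are uniformly dense on $K$ among the maps to $Y$ which are holomorphic near $K$.}
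\smallskip

\noindent
This is equivalent to the Oka principle with approximation for maps from
Stein manifolds to $Y$ \cite{F2}. We regard CAP$_0$ as an empty condition.

Forstneri\v c asked in \cite[\S 6]{F1} to what extent the Oka property of
projective manifolds is invariant under proper modifications, and in
particular under blowing up points. He also asked whether the complement of a
point in an Oka manifold of dimension at least two is Oka. He recorded
positive answers for manifolds covered by affine spaces, and for complements
of finite sets in tori.

There has been recent progress in both directions. An, Du, Guo, Wang and Xie
\cite{A} proved that a rationally connected projective manifold is Oka, and
that it stays Oka when a subvariety of codimension at least two is deleted.
They also showed that the Oka property descends under surjective holomorphic
maps, hence under blowing down. On the other hand, Wu and Zhou
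\cite[corollary 1.4]{WZ} found projective Oka manifolds which lose the Oka
property when a submanifold of codimension two is deleted or blown up. As they
point out, this does not decide the case of a point.

Our first result treats points in two large classes of manifolds.

\begin{theorem}
\label{t1.1}
Let $Y$ be an Oka manifold of dimension $n\ge 2$. Assume that
\begin{itemize}
\item[(a)] $Y$ is covered by rational curves, or
\item[(b)] $Y$ is projective and is covered by curves of geometric genus one.
\end{itemize}
Then the complement of every finite subset of $Y$ is Oka, and so is every
manifold obtained from $Y$ by a finite sequence of blow-ups of points.
\end{theorem}

Here `covered' means that such a curve passes through each point outside a
{\em negligible} set, that is, a set whose Hausdorff measure $\cH^{2n-1}$
vanishes. In (a) the manifold need not be compact or K\"ahler. Note that the
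curves may account for just one tangent direction. In the other $n-1$
directions we use nothing but the Oka property, and no growth estimate for
entire maps to $Y$ is required.

More curves allow larger centers. A connected projective manifold $Y$ has a
{\em maximal rationally connected fibration}. It restricts to a proper
submersion with rationally connected fibers on a dense Zariski open subset of
$Y$, and its base is the {\em rational quotient} of $Y$ (Campana \cite{Ca};
Koll\'ar, Miyaoka and Mori \cite{KMM}). We denote the fiber dimension by
$r(Y)$. Thus $r(Y)\ge 1$ if and only if $Y$ is uniruled, and $r(Y)=\dim Y$ if
and only if $Y$ is rationally connected.

\begin{theorem}
\label{t1.2}
Let $Y$ be a connected projective manifold and $Z\subset Y$ a closed
subvariety of codimension at least two with $\dim Z<r(Y)$. Let $\wt Y\to Y$ be
a proper modification, with $\wt Y$ smooth, which is biholomorphic over
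$Y\bs Z$. If one of the manifolds $Y$, $Y\bs Z$, $\wt Y$ is Oka, then all
three are.
\end{theorem}

The reason behind both theorems is that curves of this kind lower the source
dimension in which the Oka property has to be tested. Once this dimension is
smaller than the codimension of $Z$, general position applies.

\begin{theorem}
\label{t1.3}
A connected projective manifold is Oka if and only if it satisfies
{\rm CAP}$_m$, where $m$ is the dimension of its rational quotient.
\end{theorem}

The two extreme cases, $m=0$ and $m=\dim Y$, are theorem 1.10 and corollary
1.5 in \cite{A}.

We deduce these results from two theorems on arbitrary complex manifolds.
A {\em local spray} on $Y$ at a point $y$ is a holomorphic map
$s\colon V\times\C\to Y$, where $V$ is an open neighborhood of $y$, such that
$s(x,0)=x$ for all $x\in V$. Its {\em velocity} is
$\partial_t s(y,0)\in T_yY$. We say that $Y$ has {\em $k$ free directions} if
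at each point outside a negligible set it admits $k$ local sprays with
linearly independent velocities.

\begin{theorem}
\label{t1.4}
A connected $n$-dimensional complex manifold with $k$ free directions is Oka
if and only if it satisfies {\rm CAP}$_{n-k}$.
\end{theorem}

\begin{theorem}
\label{t1.5}
Let $Y$ be an Oka manifold of dimension $n$, let $1\le k\le n-1$, and let
$E\subset Y$ be a closed set with $\cH^{2k}(E)=0$. Then $Y\bs E$ is Oka if and
only if it has $k$ free directions.
\end{theorem}

In particular, the complement of a closed discrete set in an Oka manifold of
dimension at least two is Oka as soon as it has one free direction. The
numbers $n-k$ and $2k$ in these two theorems cannot be improved
(example \ref{e6.2}).

\begin{remark}
{\bf (Sources of the method)}
We rely on the local characterization of Oka manifolds in \cite{A}, which
builds on the work of OpenAI on K3 surfaces \cite{O}. Our lemma \ref{l3.2} is a
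version for germs of the scalar substitution lemma \cite[lemma 3.2]{A}. We
include a proof, but the idea belongs to these papers. What we add is the
observation that substituting {\em new source variables} reduces the test
dimension by one for each free direction, and the application of this to
complements and modifications.
\end{remark}

\begin{remark}
{\bf (What is not proved)}
We do not settle the problem of blowing up a point for all projective Oka
manifolds. Theorem \ref{t1.1} says nothing about those which are not covered
by curves of genus at most one. See \S 6.
\end{remark}

\section{Preliminaries}

Manifolds are assumed to be second countable. We write $\D$ for the open unit
disc in $\C$ and $B_\rho$ for the open ball of radius $\rho$ in $\C^n$, where
$n=\dim Y$. Polydiscs are centered at the origin and have positive radii.
Uniform approximation refers to a Riemannian distance on $Y$. A countable
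union of locally closed complex analytic subsets of dimension less than $n$
is negligible.

\begin{definition}
\label{d2.1}
(\cite[definition 1.2]{A})
The manifold $Y$ has the {\em local approximation property} (LAP) at a point
$y$ if there are an open neighborhood $V$ of $y$, a number $\tau>0$, radii
$R_\nu\to\infty$, and holomorphic maps
$$
 h_{j,\nu}\colon V\times R_\nu\D\to Y,\qquad h_{j,\nu}(x,0)=x
 \qquad (j=1,\ldots,n),
$$
which converge locally uniformly on $V\times\tau\D$ to maps $h_j$ such that
the vectors $\partial_t h_j(y,0)$ form a basis of $T_yY$.
\end{definition}

\begin{theorem}
\label{t2.2}
{\rm (\cite[theorem 1.8]{A})}
A complex manifold which has {\rm LAP} at every point outside a negligible set
is Oka. The exceptional set need not be closed.
\end{theorem}

Thus a manifold of dimension $n$ with $n$ free directions is Oka. Conversely,
an Oka manifold admits for each point $y$ an entire map $G\colon\C^n\to Y$
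with $G(0)=y$ and $dG_0$ invertible \cite{F1}. If $\lambda$ is the local
inverse of $G$, then the maps $(x,t)\mapsto G(\lambda(x)+te_j)$ are $n$ local
sprays at $y$ with independent velocities. This has the following consequence,
which is also contained in \cite{A}.

\begin{corollary}
\label{c2.3}
Let $\pi\colon\wt Y\to Y$ be a proper modification of connected complex
manifolds which is biholomorphic over the complement of a proper closed
analytic subset $Z\subset Y$. If $Y\bs Z$ is Oka then so is $\wt Y$, and if
$\wt Y$ is Oka then so is $Y$.
\end{corollary}

\begin{proof}
Local sprays on $Y\bs Z$ lift to $\wt Y$. A local spray $s$ on $\wt Y$ at a
point outside $\pi^{-1}(Z)$ gives the local spray $\pi(s(\pi^{-1}(x),t))$ on
$Y$. In both cases we obtain $n$ free directions, and theorem \ref{t2.2}
applies.
\end{proof}

We shall also use the following standard consequence of Siu's theorem on Stein
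neighborhoods \cite{Si}; see \cite[\S 2.2]{A}.

\begin{lemma}
\label{l2.4}
Let $h$ be a holomorphic map from a neighborhood of a closed polydisc $Q$ to
$Y$. There are an open set $U\supset Q$, a number $\rho>0$, and a holomorphic
map $H\colon U\times B_{3\rho}\to Y$ such that $H(\cdot,0)=h$ and
$(x,v)\mapsto (x,H(x,v))$ is biholomorphic onto an open subset of $U\times Y$.
\end{lemma}

\section{Extendable germs}

We use coordinates $(z,w)$ on $\C\times\C^q$, where $q\ge 0$.

\begin{definition}
\label{d3.1}
A holomorphic germ $f\colon(\C\times\C^q,0)\to Y$ is {\em extendable in $z$}
if there are $r>0$, a closed polydisc $P\subset\C^q$, and a representative of
$f$ near $r\cD\times P$ which, for every $R>r$, is a uniform limit on
$r\cD\times P$ of maps holomorphic near $R\cD\times P$.
\end{definition}

The essential requirement is that $P$ does not depend on $R$. The condition
persists if we decrease $r$ and $P$, rescale $z$, or add variables on which
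$f$ does not depend.

\begin{lemma}
\label{l3.2}
Let $f$ be extendable in $z$, let $s\colon V\times\C\to Y$ be a local spray at
$f(0)$, and let $\varphi$ be a germ of a holomorphic function at
$0\in\C\times\C^q$. Then the germ $s(f,\varphi)$ is extendable in $z$.
\end{lemma}

\begin{proof}
We may assume that definition \ref{d3.1} holds with $r=3$, that
$f(3\cD\times P)\subset V$, and that $\varphi$ is holomorphic near
$3\cD\times P$. Let $P^\circ$ be the interior of $P$ and fix $R>3$. It suffices
to approximate $s(f,\varphi)$ uniformly on $\cD\times\frac12 P$ by holomorphic
maps $R\D\times P^\circ\to Y$.

\smallskip
{\em Step 1: A path to the boundary which is mapped into $V$.}
The compact set $K=2\cD\cup[-R,-2]$ has connected complement. By Mergelyan's
theorem there is a polynomial $\psi$ which is as close as desired to $z$ on
$2\cD$ and to the constant $-2$ on $[-R,-2]$. In particular we may assume
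$\psi(K)\subset3\D$. Choose $R'>3$ with $\psi(R\cD)\subset R'\D$. Then choose a
map $g$, holomorphic near $R'\cD\times P$, which is as close as desired to $f$
on $3\cD\times P$. The map
$$
 h(z,w)=g(\psi(z),w)
$$
is holomorphic near $R\cD\times P$, it satisfies $h(K\times P)\subset V$, and
it is as close as desired to $f$ on $\cD\times P$. Hence we may fix $h$ and
approximate $s(h,\varphi)$ instead.

Let $H(z,w,v)$ be given by lemma \ref{l2.4} for $h$ and $Q=R\cD\times P$.
Denote by $K_\delta$ the open $\delta$-neighborhood of $K$ in $\C$. Choose
$\delta\in(0,1)$, and decrease $\rho$, so that
\begin{equation}
\label{e3.1}
 H(z,w,v)\in V\quad\text{for } z\in R\cD\cap\overline{K_{2\delta}},\
 w\in P,\ |v|\le 2\rho.
\end{equation}
Set
$$
 A=R\D\cap K_{2\delta},\qquad B=R\D\bs\overline{K_\delta},\qquad
 C=A\cap B,\qquad L=R\cD\bs K_\delta.
$$
Then $A\cup B=R\D$, $\cD\subset A$, and $\overline C\subset L$. The compact
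sets $L$ and $\cD$ are disjoint. The complement of their union equals
$(K_\delta\bs\cD)\cup\{|z|>R\}$ and is connected. Therefore $(L\cup\cD)\times P$
is polynomially convex, and the Oka-Weil theorem gives polynomials
$\chi_j(z,w)$ such that
\begin{equation}
\label{e3.2}
 \chi_j\to\varphi\ \text{ uniformly on }\cD\times P,\qquad
 \chi_j\to 0\ \text{ uniformly on }L\times P.
\end{equation}
We have no bound for $\chi_j$ on the rest of $A\times P$. None is needed,
because $s$ is entire in its second variable.

\smallskip
{\em Step 2: Additive splitting.}
Choose a smooth function $\theta$ on $\C$, with compact support in
$K_{2\delta}$, which equals one near $\overline{K_\delta}$. For a bounded
holomorphic map $u\colon C\times P^\circ\to\C^n$ put
$$
 Tu(z,w)=\frac1\pi\int_C
 \frac{u(\zeta,w)\,\partial_{\bar\zeta}\theta(\zeta)}{z-\zeta}\,dA(\zeta),
$$
where $dA$ is the area measure. Define
$$
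 \cA u=(\theta-1)u-Tu\ \text{ on }A\times P^\circ,\qquad
 \cB u=\theta u-Tu\ \text{ on }B\times P^\circ,
$$
the products being extended by zero. Both maps are holomorphic, and
$\cB u-\cA u=u$ on $C\times P^\circ$. The linear operators $\cA$ and $\cB$ are
bounded in the supremum norms by a constant $M\ge1$ which depends only on $R$
and $\theta$.

\smallskip
{\em Step 3: Gluing.}
By (\ref{e3.1}), lemma \ref{l2.4} and compactness there is a $t_0>0$ such that
the equation
$$
 s(H(z,w,v),t)=H\bigl(z,w,v+\gamma(z,w,v,t)\bigr)
$$
defines a $\C^n$-valued holomorphic map $\gamma$ near
$\overline C\times P\times\overline B_\rho\times t_0\cD$. It vanishes
identically for $t=0$. By (\ref{e3.2}) the maps
$$
 c_j(z,w,v)=\gamma(z,w,v,\chi_j(z,w))
$$
are defined on $C\times P^\circ\times B_\rho$ for large $j$ and tend to zero
uniformly. By the Cauchy estimates their $v$-derivatives tend to zero
uniformly for $|v|\le\rho/2$.

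It follows that, for large $j$, the map $u\mapsto c_j(\cdot\,,\cA u)$ is a
contraction of the closed ball of radius $\rho/(2M)$ in the Banach space of
bounded holomorphic maps $C\times P^\circ\to\C^n$. Its fixed point $u_j$
satisfies $\|u_j\|\le\|c_j\|\to0$. The maps $a_j=\cA u_j$ and $b_j=\cB u_j$
tend to zero uniformly, and $b_j=a_j+c_j(\cdot\,,a_j)$ on $C\times P^\circ$.
Hence the two expressions
$$
 F_j=\begin{cases}
 s\bigl(H(\cdot\,,a_j),\chi_j\bigr) & \text{on } A\times P^\circ,\\
 H(\cdot\,,b_j) & \text{on } B\times P^\circ
 \end{cases}
$$
agree on $C\times P^\circ$. The first one is defined on all of
$A\times P^\circ$ by (\ref{e3.1}). We obtain holomorphic maps
$F_j\colon R\D\times P^\circ\to Y$. By (\ref{e3.2}) they converge to
$s(h,\varphi)$ uniformly on $\cD\times\frac12P$.
\end{proof}

\section{Reduction of the source dimension}

Call a holomorphic germ $g\colon(\C^m,0)\to Y$ {\em approximable} if there is a
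closed polydisc $P\subset\C^m$ such that, for every large $R$, $g$ is a uniform
limit on $P$ of maps to $Y$ which are holomorphic near $R\cD^m$.

\begin{proposition}
\label{p4.1}
Let $s_1,\ldots,s_k$ be local sprays at a point $y$ of an $n$-dimensional
manifold $Y$, and let $m=n-k$. Assume that $g\colon(\C^m,0)\to(Y,y)$ is an
approximable germ whose partial derivatives at $0$, together with the
velocities of the sprays, form a basis of $T_yY$. Then $Y$ has {\rm LAP} at $y$.
\end{proposition}

\begin{proof}
If $m=0$ there is nothing to prove. Otherwise define germs at the origin of
$\C^m\times\C^k$ by
$$
 \Phi^0(z,t)=g(z),\qquad
 \Phi^j(z,t)=s_j\bigl(\Phi^{j-1}(z,t),t_j\bigr)\quad(j=1,\ldots,k),
$$
and put $\Phi=\Phi^k$. The partial derivatives of $\Phi$ at $0$ are the given
basis vectors, so $\Phi$ is locally biholomorphic.

Fix $i\in\{1,\ldots,m\}$. The germ $\Phi^0$ is extendable in $z_i$, with the
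other $n-1$ variables in the role of $w$. Applying lemma \ref{l3.2} $k$ times,
with $\varphi=t_1,\ldots,t_k$, we see that $\Phi$ is extendable in $z_i$. Hence
there are a closed polydisc $P\subset\C^{n-1}$ and maps $\Phi_\nu$, holomorphic
near $\{|z_i|\le\nu+1\}\times P$, which converge to $\Phi$ uniformly on a fixed
neighborhood of $0$.

By the Cauchy estimates and the inverse function theorem there are a
neighborhood $V$ of $y$ and, for large $\nu$, holomorphic right inverses
$\lambda_\nu$ of $\Phi_\nu$ on $V$ which converge uniformly to $\Phi^{-1}$.
Shrinking $V$, we may assume that their images lie in a small compact
neighborhood of $0$ in $\{|z_i|<1\}\times P^\circ$. Let $e_i$ be the unit vector
in the $z_i$ direction and set
$$
 h_{i,\nu}(x,\zeta)=\Phi_\nu\bigl(\lambda_\nu(x)+\zeta e_i\bigr),
 \qquad x\in V,\ |\zeta|<\nu.
$$
Then $h_{i,\nu}(x,0)=x$. For a small $\tau>0$ these maps converge on
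$V\times\tau\D$ to the map $\Phi(\Phi^{-1}(x)+\zeta e_i)$, whose
$\zeta$-derivative at $(y,0)$ is $\partial g/\partial z_i(0)$.

These $m$ sequences and the $k$ constant sequences $s_1,\ldots,s_k$, restricted
to a common neighborhood of $y$, satisfy definition \ref{d2.1}.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.4}]
Necessity is clear. Assume CAP$_m$ with $m=n-k$, so that every germ
$(\C^m,0)\to Y$ is approximable. At a point with $k$ independent local sprays,
choose an immersed germ $g$ whose tangent space is complementary to their
velocities. Proposition \ref{p4.1} gives LAP at this point. Hence LAP holds
outside a negligible set, and $Y$ is Oka by theorem \ref{t2.2}.
\end{proof}

For theorem \ref{t1.5} we need a general position lemma.

\begin{lemma}
\label{l4.2}
Assume that $Y$ has dimension $n=m+k$ and satisfies {\rm CAP}$_m$. If
$E\subset Y$ is closed and $\cH^{2k}(E)=0$, then every germ
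$g\colon(\C^m,0)\to Y\bs E$ is approximable as a germ with values in $Y\bs E$.
\end{lemma}

\begin{proof}
Choose a closed polydisc $P$ near which $g$ is holomorphic and avoids $E$.
Approximate $g$ on $P$ by an entire map $h\colon\C^m\to Y$. Fix $R$ with
$P\subset R\cD^m$, and let $H\colon U\times B_{3\rho}\to Y$ be given by lemma
\ref{l2.4} for $h$ and $Q=R\cD^m$.

The biholomorphism $(x,v)\mapsto(x,H(x,v))$ takes $H^{-1}(E)$ into $U\times E$.
Since $U$ is open in $\mathbb{R}^{2m}$ and $\cH^{2k}(E)=0$, we have
$\cH^{2m+2k}(U\times E)=0$. Thus $\cH^{2n}(H^{-1}(E))=0$, and the projection of
$H^{-1}(E)$ to $B_{3\rho}\subset\C^n$ has Lebesgue measure zero. For small $v$
outside this projection, $H(\cdot,v)$ maps $U$ to $Y\bs E$ and is close to $g$
on $P$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.5}]
The manifold $Y\bs E$ is connected because $\cH^{2n-1}(E)=0$. If it is Oka
then it has $n$ free directions (\S 2). Conversely, let $y\in Y\bs E$ be a
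point at which $Y\bs E$ has $k$ independent local sprays. Choose an immersed
germ $(\C^{n-k},0)\to(Y\bs E,y)$ complementary to their velocities. It is
approximable in $Y\bs E$ by lemma \ref{l4.2}. Proposition \ref{p4.1}, applied
to the manifold $Y\bs E$, gives LAP at $y$. We conclude by theorem \ref{t2.2}.
\end{proof}

\section{Rational and elliptic curves}

It remains to find local sprays which avoid the center. We use the deformation
theory of rational curves (see \cite{Do}, \cite{Ho}, and \cite[chapter II]{Ko}
for the algebraic case).

The nonconstant holomorphic maps $\P_1\to Y$ form a second countable complex
space $M$, with Zariski tangent space $H^0(\P_1,f^*TY)$ at $f$. The map $f$ is
{\em free} if $f^*TY$ is generated by global sections. The free maps form an
open subset $M_0\subset M$. It is a complex manifold, and each evaluation map
$e_t\colon M_0\to Y$, $e_t(f)=f(t)$, is a submersion.

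\begin{lemma}
\label{l5.1}
Let $Z$ be a closed analytic subset of codimension at least two in a complex
manifold $Y$. There is a negligible set $N\subset Y$ with the following
property. If $f\in M$ and $y=f(0)\notin N$, then $Y\bs Z$ has local sprays at
$y$ whose velocities are nonzero and arbitrarily close to $f'(0)$.
\end{lemma}

\begin{proof}
Write $M$ as a countable union of locally closed complex submanifolds on each
of which $e_0$ has constant rank. Let $N_1$ be the union of the images of those
on which the rank is less than $n=\dim Y$. By the rank theorem $N_1$ is
negligible. If $f(0)\notin N_1$ then the global sections of $f^*TY$ generate
its fiber at $0$. Since $f^*TY$ is a sum of line bundles, $f$ is free.

Let $S\subset M_0$ consist of the maps $f$ such that $f'(0)=0$ or
$f(\P_1)\cap Z\ne\emptyset$. The first condition defines a closed analytic
subset. It has no interior, as we see by replacing $f(t)$ with $f(t+a)$. As for
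the second, the evaluation $M_0\times\P_1\to Y$ is a submersion, so the
preimage of $Z$ has codimension at least two. By Remmert's theorem its
projection to $M_0$ is a closed analytic subset of positive codimension. Hence
$S$ is a nowhere dense closed analytic subset of $M_0$.

Cover $M_0$ by countably many charts $V\times W$, with $V\subset Y$ open and
$W$ a ball or a point, in which $e_0$ is the projection to $V$. In each chart
the set
$$
 \{y\in V\colon \{y\}\times W\subset S\}
$$
is a nowhere dense analytic subset of $V$. Let $N$ be the union of these sets
and $N_1$.

If $y=f(0)\notin N$, then $f$ lies in one of the charts and $S$ is nowhere
dense in $\{y\}\times W$. Thus there are maps $\wt f\in M_0\bs S$ with
$\wt f(0)=y$ arbitrarily close to $f$. Choose a holomorphic section
$x\mapsto f_x\in M_0\bs S$ of $e_0$ near $y$ with $f_y=\wt f$. Then
$s(x,t)=f_x(t)$, $t\in\C$, is a local spray on $Y\bs Z$ with velocity
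$\wt f'(0)\ne0$.
\end{proof}

\begin{corollary}
\label{c5.2}
If $Y$ is a connected projective manifold and $Z$ is a closed subvariety of
codimension at least two, possibly empty, then $Y\bs Z$ has $r(Y)$ free
directions.
\end{corollary}

\begin{proof}
We may assume $r=r(Y)\ge1$. A general point $y\in Y$ lies on a smooth
projective rationally connected subvariety $F$ of dimension $r$. There is a map
$f\colon\P_1\to F$ with $f(0)=y$ and $f^*TF$ ample \cite[theorem IV.3.9]{Ko}.
Since $H^1(\P_1,f^*TF(-2))=0$, the derivatives at $0$ of the deformations of
$f$ in $F$ which send $0$ to $y$ fill a neighborhood of $f'(0)$ in $T_yF$. We
thus find $r$ rational curves through $y$ with independent derivatives at $0$.
Now apply lemma \ref{l5.1}.
\end{proof}

\begin{proof}[Proof of theorems \ref{t1.2} and \ref{t1.3}]
Theorem \ref{t1.3} follows from theorem \ref{t1.4} and corollary \ref{c5.2}
with $Z=\emptyset$.

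For theorem \ref{t1.2}, assume that $Y$ is Oka and $Z\ne\emptyset$, and put
$k=\dim Z+1$. Then $k\le r(Y)$, $k\le\dim Y-1$, and $\cH^{2k}(Z)=0$. By
corollary \ref{c5.2} and theorem \ref{t1.5}, $Y\bs Z$ is Oka. Corollary
\ref{c2.3} gives the other two implications.
\end{proof}

A covering family of elliptic curves may have a base point. The next lemma
shows that this causes no difficulty unless $Y$ is uniruled.

\begin{lemma}
\label{l5.3}
Let $Y$ be a connected projective manifold of dimension $n\ge2$ which is not
uniruled and is covered by curves of geometric genus one. For every finite set
$Z\subset Y$, the manifold $Y\bs Z$ has one free direction.
\end{lemma}

\begin{proof}
The Hilbert scheme of $Y$ has countably many components, so some algebraic
family of curves of geometric genus one sweeps out a dense subset of $Y$.
Normalize this family, and shrink and cut down its base. We obtain a smooth
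projective morphism $p\colon T\to S$ whose fibers are connected curves of genus
one, with $S$ a smooth irreducible variety of dimension $n-1$, and a dominant
morphism $e\colon T\to Y$.

The ramification divisor $D$ of $e$ is effective and linearly equivalent to
$K_T-e^*K_Y$. Let $C$ be a general fiber of $p$. By adjunction $K_T\cdot C=0$.
Since $Y$ is not uniruled, $K_Y$ is pseudoeffective \cite{BDPP}, and hence it
has nonnegative degree on the members of a covering family. Therefore
$D\cdot C=-e^*K_Y\cdot C\le0$, so $D$ does not meet $C$. After shrinking $S$ we
may thus assume that $e$ is \'etale.

The set $e^{-1}(Z)$ is now finite. As $\dim S\ge1$, we can shrink $S$ again so
that $e(T)\cap Z=\emptyset$. The image $e(T)$ is a dense Zariski open subset
of $Y$.

Given $y=e(a)\in e(T)$, let $\lambda$ be the local inverse of $e$ with
$\lambda(y)=a$. The direct image under $p$ of the vertical tangent bundle is a
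line bundle on $S$. A local frame near $p(a)$ gives a nowhere vanishing
holomorphic vector field tangent to the fibers. Its flow $\phi_t$ exists for
all $t\in\C$ because the fibers are compact. Then
$s(x,t)=e(\phi_t(\lambda(x)))$ is a local spray on $Y\bs Z$ at $y$ with nonzero
velocity.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.1}]
Let $Z\subset Y$ be finite. If $Y$ is covered by rational curves then $Y\bs Z$
has one free direction by lemma \ref{l5.1}. In case (b) we may therefore assume
that $Y$ is not uniruled, and lemma \ref{l5.3} gives the same conclusion. By
theorem \ref{t1.5} with $k=1$, $Y\bs Z$ is Oka. A finite sequence of blow-ups
of points is biholomorphic over the complement of a finite set, so the last
statement follows from corollary \ref{c2.3}.
\end{proof}

\section{Examples and open problems}

\subsection{Fibered manifolds}
Free directions can also come from the fibers of a holomorphic map. No
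algebraicity is needed here.

\begin{proposition}
\label{p6.1}
Let $p\colon Y\to B$ be a surjective holomorphic map from an $n$-dimensional
Oka manifold to a complex manifold of dimension $n-k$. Assume that $p$ is a
holomorphic fiber bundle with Oka fiber, or that $p$ is proper and its fibers
over the complement of a proper closed analytic subset are complex tori. If
$Z\subset Y$ is a compact analytic subset with $\dim Z<\min\{k,n-k\}$, then
$Y\bs Z$ is Oka. So is every smooth proper modification of $Y$ which is
biholomorphic over $Y\bs Z$.
\end{proposition}

\begin{proof}
We may assume $Z\ne\emptyset$, so $1\le k\le n-1$. The set $p(Z)$ is a proper
closed analytic subset of $B$, and $p^{-1}(p(Z))$ is negligible. At a point
outside it, any local spray along the fibers of $p$ avoids $Z$ once its base is
small enough.

In the first case, a local trivialization and the local sprays on the fiber
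give $k$ independent sprays of this kind. In the second case we also discard
the exceptional analytic subset of $B$ and the critical values of $p$. Locally
over the remaining set the vertical tangent bundle is generated by $k$
holomorphic vector fields, and their flows are complete. In both cases
$Y\bs Z$ has $k$ free directions. Apply theorem \ref{t1.5} and corollary
\ref{c2.3}.
\end{proof}

\subsection{Sharpness}

\begin{example}
\label{e6.2}
Let $m\ge2$ and $k\ge1$. Rosay and Rudin \cite{RR} constructed a closed
discrete set $\Gamma\subset\C^m$ which meets the image of every entire map
$\C^m\to\C^m$ of generic rank $m$. Hence
$$
 X=(\C^m\bs\Gamma)\times\C^k
$$
is not Oka. It has $k$ free directions, given by translations in the second
factor. It also satisfies CAP$_{m-1}$, since almost every translate of an
entire map $\C^{m-1}\to\C^m$ avoids $\Gamma$. Thus $n-k$ cannot be lowered in
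theorem \ref{t1.4}.

Moreover, $X$ is the complement in $\C^{m+k}$ of the closed $k$-dimensional
submanifold $\Gamma\times\C^k$. Thus the hypothesis $\cH^{2k}(E)=0$ in theorem
\ref{t1.5} cannot be weakened to local finiteness of this measure.
\end{example}

These examples are not compact. We do not know whether the bounds in theorems
\ref{t1.2} and \ref{t1.3} are optimal for projective manifolds.

\subsection{The remaining projective manifolds}
Theorem \ref{t1.1} applies to a projective Oka $n$-fold $(n\ge 2)$ of Kodaira
dimension $n-1$, since the fibers of its Iitaka fibration have genus one. It
also applies in Kodaira dimension $n-2$ when the general Iitaka fiber is
birational to a K3, Enriques or bielliptic surface, because these surfaces are
covered by curves of geometric genus one (see \cite{MM} for K3 surfaces).
Projective threefolds of negative Kodaira dimension are uniruled, and Oka
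manifolds are not of general type. Hence the problem of points is settled for
projective Oka threefolds, except in Kodaira dimension zero, and in Kodaira
dimension one when the general Iitaka fiber is birational to an abelian
surface.

By theorem \ref{t1.5}, the general question on complements of points in
projective Oka manifolds is equivalent to the following one.

\begin{problem}
Let $Y$ be a projective Oka manifold of dimension at least two and let
$y\in Y$. Does $Y\bs\{y\}$ have a free direction?
\end{problem}

\end{document}
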